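\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\edist}{\widehat{\mathcal{D}}}
\newcommand{\corr}{\widehat{C}}
\newcommand{\hist}{\mathcal{I}}
\newcommand{\good}{\mathcal{E}}
\newcommand{\pth}{\mathrm{P}}
\newcommand{\topic}[1]{\medskip\noindent\textit{#1.}\quad}

\title{Alignment-free phylogenetic reconstruction:\\
Polynomial sample complexity via a second-moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis and Roch proved that a phylogeny can be recovered efficiently from
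unaligned sequences of polynomial length that evolve by substitutions,
insertions and deletions. We give a short proof of their theorem. Instead of
cutting the sequences into blocks, we correlate each letter of one sequence with
all letters of another that lie at nearly the same relative position. The
analysis uses only first and second moments, and it treats general reversible
substitution models and edge-dependent rates directly.
\end{abstract}

\section{Introduction}

We give a short, self-contained proof of the theorem of Daskalakis and
Roch~\cite{DR13} on phylogenetic tree reconstruction in the presence of
insertions and deletions.

\topic{Phylogenetic background}
The ancestry of $n$ species is described by a tree with the species at its
leaves. A DNA sequence is passed down from the root and mutates on the way. The
reconstruction problem is to infer the tree from the sequences that reach the
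leaves. If all mutations are substitutions, then position $i$ has the same
origin in every sequence, and different positions are independent samples.
Insertions and deletions, or \emph{indels}, shift the positions by unknown
amounts, so that the data no longer show which letters should be compared.

\topic{Sequence-length requirements}
A reconstruction method is judged by its running time and by the sequence
length it needs in order to succeed with high probability. Without indels,
Erd\H{o}s et al.~\cite{ESSW99} showed that a length polynomial in $n$ is enough
when branch lengths are bounded above and below. The first such guarantee with
indels was obtained in~\cite{DR13}, for trees with contemporaneous leaves.

That proof compares letter counts in corresponding blocks of two sequences, and
most of its work goes into making the blocks behave like independent samples.
Large deviation bounds for the displacement of sites are derived from a
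generating function. Each block is then enclosed between an interior and an
exterior ancestral block, the surviving sites are counted block by block, and
alternate blocks are discarded.

\topic{A new approach}
We use no blocks. We encode letters by centered real numbers and add up the
products of \emph{all} pairs of letters, one from each sequence, whose relative
positions are close. These pairs form a band around the diagonal. A pair of
unrelated letters contributes nothing to the mean, so it is enough that the
band contain the related pairs somewhere. Moreover, whatever indels have
occurred, each product is correlated with at most one other product. The
variance is therefore bounded by a constant times the number of pairs in the
band. It remains to check that a thin band contains all related pairs, and this
follows from Kolmogorov's maximal inequality.

\topic{Related work}
Several ingredients come from~\cite{DR13}: the additive metric, the encoding of
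letters by an eigenvector, conditioning on the indel process, and the use of
independent branching processes to show that sites move little. The model and
its branching structure go back to Thorne, Kishino and
Felsenstein~\cite{TKF91}. We prove what we need about these objects below. Our
contribution is the band estimator and its analysis.

Ganesh and Zhang~\cite{GZ19} combined the block statistics of~\cite{DR13} with
ancestral reconstruction. In a discrete-time model with edge-dependent indel
probabilities, they obtained polylogarithmic sequence lengths below the
Kesten--Stigum threshold, for discretized branch lengths and nearly balanced
insertions and deletions. Blocks also appear in the word-count methods
of~\cite{ARS17}. Fan, Legried and Roch~\cite{FLR22} showed that counts of words
of a fixed length over whole sequences do not allow consistent reconstruction,
even without indels.

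With the band restriction removed, our two-state statistic is the centered $D_2$
statistic~\cite{LHW02,RCSW09} for words of length one. Summing products over all
pairs that might be matched is also the principle of the Hayashi--Yoshida
covariance estimator for asynchronously observed diffusions~\cite{HY05}. The last
step of our algorithm is the classical four-point method~\cite{Bun71,SS03}.

\subsection{Model of sequence evolution}

\paragraph{Phylogeny.}
Let $T=(V,E)$ be a rooted binary tree with root $r$ and leaves
$[n]=\{1,\ldots,n\}$, where $n\ge2$. Each edge $e$ has a duration $t_e>0$, a
substitution rate $\eta_e>0$, an insertion rate $\lambda_e\ge0$ and a deletion
rate $\mu_e\ge0$. We write $\pth(x,y)$ for the set of edges between $x$ and $y$.
The tree is \emph{ultrametric} if $\sum_{e\in\pth(r,a)}t_e$ is the same for all
leaves $a$. It has a \emph{molecular clock} if, in addition, none of the three
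rates depends on $e$.

\paragraph{Substitutions.}
Let $Q\ne0$ be a reversible rate matrix on a finite alphabet, with positive
stationary distribution $\pi$. This is the general time-reversible (GTR) model.
As in~\cite{DR13}, we scale $Q$ so that its largest negative eigenvalue is $-1$,
and we fix a real vector $w$ with
\[
Qw=-w,\qquad \sum_z\pi_zw(z)^2=1.
\]
Since $\pi Q=0$, we have $\sum_z\pi_zw(z)=0$. Put
$\kappa=\sum_z\pi_zw(z)^4\ge1$. In the symmetric two-state model, $w$ takes the
values $\pm1$, $\kappa=1$, and $\eta_e$ is twice the rate at which a letter
flips.

\begin{definition}[Evolutionary process]\label{def:model}
The root sequence consists of $k\ge1$ sites carrying independent letters with
law $\pi$. Along an edge $e$, the following events occur independently for a
time $t_e$.
\begin{itemize}
\item The letter of each site changes according to the rate matrix $\eta_eQ$.
\item Each site is deleted at rate $\mu_e$.
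\item A new site, with a fresh letter of law $\pi$, is inserted at rate
$\lambda_e$ immediately to the right of each site, and at rate $\lambda_e$ at
the left end of the sequence.
\end{itemize}
At a branching point the sequence is copied, and the copies evolve
independently.
\end{definition}

Insertions at the left end are part of the definition in~\cite{DR13}. Our proof
is equally valid if they are disallowed.

\paragraph{Notation.}
The sequence at a vertex $x$ is $\sigma_x=(\sigma_x^1,\ldots,\sigma_x^{K_x})$. A
site keeps its identity when its letter changes and when the sequence is copied.
It may thus be present at several leaves, usually in different positions. The
\emph{indel history} $\hist$ records all insertions and deletions, but no
letters. Given $\hist$, the letters of distinct sites evolve independently, each
as a stationary Markov chain on the part of the tree where the site is present.

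\subsection{Main result}

\paragraph{Statement of results.}
The algorithm, described in Section~\ref{sec:together}, uses only the leaf
sequences and the vector $w$. Its running time is polynomial in the size of its
input. As usual for distance methods, it succeeds if it returns the unrooted
topology of $T$.

\begin{theorem}[Consistency]\label{thm:cons}
For any fixed phylogeny and rates, the failure probability of the algorithm
tends to $0$ as $k\to\infty$.
\end{theorem}

\begin{theorem}[Main result]\label{thm:main}
Fix $Q$ and positive constants $f,g,\underline\eta,\bar\eta,\bar\lambda,\bar\mu$.
For every $\beta'>0$ there is $\beta''>0$ with the following property. If $T$ is
ultrametric,
\begin{equation}\label{eq:bounds}
f\le t_e\le g,\qquad \underline\eta\le\eta_e\le\bar\eta,\qquad
0\le\lambda_e\le\bar\lambda,\qquad 0\le\mu_e\le\bar\mu\qquad\forall e\in E,
\end{equation}
and $k\ge n^{\beta''}$, then the algorithm fails with probability at most
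$n^{-\beta'}$. Under a molecular clock, the root can be recovered as well.
\end{theorem}

Theorem~\ref{thm:cons} is Theorem~1 of~\cite{DR13}. Theorem~\ref{thm:main}
contains both their Theorem~2 (two states, molecular clock) and their Theorem~3
(GTR, bounded rates), in which the indel rates are the same on all edges. We
deduce both statements from one inequality.

\begin{theorem}[Failure bound]\label{thm:bound}
For an arbitrary phylogeny, let
\[
\Lambda=\max_{a\in[n]}\sum_{e\in\pth(r,a)}(\eta_e+\lambda_e+\mu_e)t_e,
\qquad
\omega=\min\Bigl\{1,\ \min_{e\in E}\eta_et_e\Bigr\}.
\]
The algorithm fails with probability at most
$6000\,\kappa\,n^2e^{7\Lambda}\omega^{-2}k^{-1/3}$.
\end{theorem}

\paragraph{Proof sketch.}
For each pair of leaves we estimate $e^{-\dist}$, where $\dist$ is a tree
metric.
\begin{enumerate}
\item[(1)] \emph{Positions.} The descendants of the root sites form independent
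families that stay in order. The boundaries between families are therefore the
partial sums of a random walk. By Kolmogorov's inequality, all sites common to
the two leaves are likely to fall in the band.
\item[(2)] \emph{Letters.} Given the indel history, only common sites contribute
to the mean of the estimator, and its variance is at most a constant times the
relative width of the band.
\end{enumerate}
Chebyshev's inequality and the four-point method then complete the proof.

\paragraph{Organization.}
Section~\ref{sec:metric} defines the metric and the estimator, and
Section~\ref{sec:comp} carries out the two steps above. The three theorems are
proved in Section~\ref{sec:together}. Section~\ref{sec:ext}, which is not needed
for them, treats trees of large diameter.

\section{Evolutionary distances}\label{sec:metric}

In this section and the next, we fix two leaves $a<b$ with most recent common
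ancestor $u$. We also fix a number $R$ such that
\[
\exp\Bigl(\sum_{e\in\pth(r,x)}(\lambda_e+\mu_e)t_e\Bigr)\le R
\qquad\text{for }x=a,b.
\]

\subsection{The metric and its estimator}

Following~\cite[Section~5]{DR13}, we use the additive metric
\[
\dist(a,b)=\sum_{e\in\pth(a,b)}\Bigl(\eta_e+\frac{\lambda_e+\mu_e}{2}\Bigr)t_e.
\]
We write $e^{-\dist(a,b)}=\rho q$, where
\[
\rho=\exp\Bigl(-\sum_{e\in\pth(a,b)}\eta_et_e\Bigr),\qquad
q=\exp\Bigl(-\frac12\sum_{e\in\pth(a,b)}(\lambda_e+\mu_e)t_e\Bigr).
\]

\begin{definition}[Band estimator]
If $K_a,K_b\ge1$, let
\[
B=\Bigl\{(i,i')\in[K_a]\times[K_b]:
\Bigl|\frac{i}{K_a}-\frac{i'}{K_b}\Bigr|\le K_b^{-1/3}\Bigr\},
\qquad
\corr(a,b)=\frac{1}{\sqrt{K_aK_b}}\sum_{(i,i')\in B}w(\sigma_a^i)\,w(\sigma_b^{i'}).
\]
If either sequence is empty, let $\corr(a,b)=0$. Set $\corr(b,a)=\corr(a,b)$.
\end{definition}

Each $i$ is paired with at most $2K_b^{2/3}+1$ values of $i'$, so
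\begin{equation}\label{eq:size}
|B|\le3K_aK_b^{2/3}.
\end{equation}
A site is \emph{shared} if it is present at both $a$ and $b$. A shared site is
\emph{in the band} if its two positions form a pair in $B$. Let $N$ be the number
of shared sites, and note that $N\le\sqrt{K_aK_b}$.

\subsection{Families of sites}

Regard an inserted site as the child of the site immediately to its left at the
time of insertion. For $1\le j\le k$, \emph{family $j$} consists of the $j$th
root site and its descendants. The sites inserted at the left end, together with
their descendants, form \emph{family $0$}.

A child is placed next to its parent, so in every sequence the families occupy
consecutive, possibly empty, intervals in the order $0,1,\ldots,k$. Each site
gives birth at rate $\lambda_e$ and dies at rate $\mu_e$, independently of the
others. Hence the families evolve independently.

Let $Z_{x,j}$ be the number of sites of family $j$ present at $x$, and let $N_j$
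be the number of shared sites in family $j$. Put
\[
M_x=\exp\Bigl(\sum_{e\in\pth(r,x)}(\lambda_e-\mu_e)t_e\Bigr),
\]
so that $R^{-1}\le M_a,M_b\le R$.

\begin{lemma}[Moments of a family]\label{lem:family}
Let $x\in\{a,b\}$. For $j\ge1$, the variables $Z_{x,j}/M_x$ and
$N_j/\sqrt{M_aM_b}$ have means $1$ and $q$, respectively. For all $j\ge0$, both
have second moment at most $2R^2$.
\end{lemma}

\begin{proof}
Let $j\ge1$. The expected size of family $j$ grows at exponential rate
$\lambda_e-\mu_e$ along $e$, so $\expec Z_{v,j}=M_v$ at every vertex $v$. A site
is shared exactly when it is present at $u$ and is deleted on neither path from
$u$ to $a$ and $b$. Thus
\[
\expec N_j=M_u\exp\Bigl(-\sum_{e\in\pth(a,b)}\mu_et_e\Bigr),
\qquad\text{while}\qquad
\sqrt{M_aM_b}=M_u\exp\Bigl(\frac12\sum_{e\in\pth(a,b)}(\lambda_e-\mu_e)t_e\Bigr).
\]
The ratio of these two quantities is $q$.

Now let $j\ge0$. Suppressing deletions can only enlarge a family, and turns it
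into a Yule process started from one individual. (For $j=0$, count the left end
as that individual.) The size of this process at $x$ is geometric with mean
$y=\exp(\sum_{e\in\pth(r,x)}\lambda_et_e)$; see, e.g.,
\cite[Chapter~III]{AN72}. Its second moment is $2y^2-y$, and $y\le RM_x$. This
gives the bound for $Z_{x,j}/M_x$. Finally,
$N_j/\sqrt{M_aM_b}\le Z_{x,j}/M_x$ when $x\in\{a,b\}$ is the leaf with the
smaller value of $M_x$.
\end{proof}

\section{Distance computation}\label{sec:comp}

\subsection{Concentration of the indel process}

We use the Kolmogorov--Doob maximal inequality in the following form. If
$\xi_0,\ldots,\xi_k$ are independent and square integrable, and $\expec\xi_j=0$
for $j\ge1$, then their partial sums form a martingale and, for $y>0$,
\begin{equation}\label{eq:kolm}
\prob\Bigl[\max_{0\le j\le k}|\xi_0+\cdots+\xi_j|>y\Bigr]
\le y^{-2}\sum_{j=0}^k\expec\xi_j^2.
\end{equation}

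\begin{lemma}[Shared sites are in the band]\label{lem:indel}
Let $\eps=\frac1{10}(kR)^{-1/3}$. There is an event $\good$, determined by
$\hist$, with $\prob[\good^c]\le1200R^3k^{-1/3}$, on which
\begin{enumerate}
\item[\upshape(i)] $K_a,K_b\ge k/(2R)$;
\item[\upshape(ii)] every shared site is in the band;
\item[\upshape(iii)] $|N/\sqrt{K_aK_b}-q|\le2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_{x,j}=Z_{x,0}+\cdots+Z_{x,j}$, with $S_{x,-1}=0$. Let $\good$ be the event
that
\begin{equation}\label{eq:good}
\Bigl|\frac{S_{x,j}}{kM_x}-\frac jk\Bigr|\le\eps
\quad(x=a,b;\ 0\le j\le k)
\qquad\text{and}\qquad
\Bigl|\frac{N}{k\sqrt{M_aM_b}}-q\Bigr|\le\eps.
\end{equation}
Apply~\eqref{eq:kolm} with $y=k\eps$ to each of the three sequences
$(Z_{a,j}/M_a)_j$, $(Z_{b,j}/M_b)_j$ and $(N_j/\sqrt{M_aM_b})_j$, after centering
the terms with $j\ge1$. By Lemma~\ref{lem:family},
\[
\prob[\good^c]\le3\cdot\frac{2(k+1)R^2}{k^2\eps^2}\le\frac{12R^2}{k\eps^2}
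\le1200R^3k^{-1/3}.
\]
If $\eps<1/k$, this bound exceeds $1$ and the lemma holds with the empty event.
So assume that $\eps\ge1/k$ and that $\good$ occurs.

Taking $j=k$ in~\eqref{eq:good} gives
\begin{equation}\label{eq:length}
\Bigl|\frac{K_x}{kM_x}-1\Bigr|\le\eps\qquad(x=a,b).
\end{equation}
Hence $k/(2R)\le K_x\le2kR$, which proves (i).

Suppose that a site of family $j$ has position $i$ at $x$. Then
$S_{x,j-1}<i\le S_{x,j}$, which locates $i/(kM_x)$ by~\eqref{eq:good}. Since
$i/K_x\le1$, \eqref{eq:length} shows that $i/K_x$ differs from $i/(kM_x)$ by at
most $\eps$. Therefore
\[
\frac{j-1}{k}-2\eps\le\frac{i}{K_x}\le\frac jk+2\eps.
\]
This interval does not depend on $x$, and its length is at most
$5\eps=(8kR)^{-1/3}\le K_b^{-1/3}$. This proves (ii).

In the same way, $N/\sqrt{K_aK_b}\le1$ and~\eqref{eq:length} show that
$N/\sqrt{K_aK_b}$ differs from $N/(k\sqrt{M_aM_b})$ by at most $\eps$. Together
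with~\eqref{eq:good}, this proves (iii).
\end{proof}

\subsection{Estimation guarantees}

The next lemma requires no regularity of the indel history.

\begin{lemma}[Conditional mean and variance]\label{lem:letters}
Let $N_B$ be the number of shared sites in the band. Whenever $K_a,K_b\ge1$,
\[
\expec[\corr(a,b)\mid\hist]=\frac{\rho N_B}{\sqrt{K_aK_b}},
\qquad
\var[\corr(a,b)\mid\hist]\le6\kappa K_b^{-1/3}.
\]
\end{lemma}

\begin{proof}
Condition on $\hist$ throughout. For a site $s$ present at $a$, let $X_s$ be the
value of $w$ at its letter there. Define $Y_s$ likewise at $b$. These variables
have mean $0$, variance $1$ and fourth moment $\kappa$, and those belonging to
different sites are independent. Identifying positions with the sites that
occupy them, we have
\[
\sqrt{K_aK_b}\;\corr(a,b)=\sum_{(s,s')\in B}X_sY_{s'}.
\]

If $s\ne s'$, then $\expec[X_sY_{s'}]=0$. If $s$ is shared, then $X_s$ and $Y_s$
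are independent given the letter $z$ of $s$ at $u$. Since
$e^{\theta Q}w=e^{-\theta}w$, the product of their conditional means is
$\rho\,w(z)^2$. Thus $\expec[X_sY_s]=\rho$, and the formula for the mean follows.

For the variance, we claim that $X_{s_1}Y_{s_2}$ and $X_{s_3}Y_{s_4}$ are
uncorrelated unless $\{s_1,s_2\}=\{s_3,s_4\}$. If the two sets are disjoint, the
two terms are independent. If the sets meet but are unequal, some site occurs
exactly once in the list $s_1,s_2,s_3,s_4$. Its factor is centered and
independent of the other three factors. Hence both the term containing it and
the product of the two terms have mean $0$. This proves the claim.

So the term indexed by $(s,s')$ can be correlated only with itself and with the
term indexed by $(s',s)$, if there is one. By Cauchy--Schwarz, each term has
second moment at most $\kappa$, and so each covariance is at most $\kappa$. The
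sum therefore has variance at most $2\kappa|B|$. Divide by $K_aK_b$ and
use~\eqref{eq:size}.
\end{proof}

\subsection{Concentration}

\begin{lemma}[Accuracy of the band estimator]\label{lem:conc}
For $0<\delta\le1$,
\[
\prob\bigl[|\corr(a,b)-e^{-\dist(a,b)}|>\delta\bigr]
\le1208\,\kappa R^3\delta^{-2}k^{-1/3}.
\]
\end{lemma}

\begin{proof}
On $\good$ we have $N_B=N$. By Lemmas~\ref{lem:indel} and~\ref{lem:letters}, on
this event
\[
\expec\bigl[(\corr(a,b)-\rho q)^2\mid\hist\bigr]
\le(2\eps)^2+6\kappa(2R/k)^{1/3}\le8\kappa Rk^{-1/3}.
\]
Apply Chebyshev's inequality given $\hist$, and add $\prob[\good^c]$.
\end{proof}

\section{Putting it all together}\label{sec:together}

\paragraph{The algorithm.}
Any four leaves of a binary tree have a unique \emph{split} $ab|cd$ for which the
path from $a$ to $b$ is disjoint from the path from $c$ to $d$. The algorithm has
three steps.
\begin{enumerate}
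\item[(1)] Compute $\corr(a,b)$ for all pairs of leaves.
\item[(2)] For every four leaves, choose the split $ab|cd$ that maximizes
$\corr(a,b)\corr(c,d)$.
\item[(3)] If at most three leaves remain, return the unique unrooted tree on
them. Otherwise find a pair $a,b$ such that $ab|cd$ was chosen for all other
remaining leaves $c,d$, and report failure if there is none. Remove $b$, repeat
this step, and attach $b$ to the pendant edge of $a$ in the resulting tree.
\end{enumerate}
Step (1) takes $O(K_aK_b)$ arithmetic operations per pair, and the other steps
take $O(n^5)$ in total.

If all chosen splits are correct, then so is the output. Indeed, an unrooted
binary tree with at least four leaves has two leaves with a common neighbor, and
such a pair passes the test in step (3). No other pair passes: if the path from
$a$ to $b$ has two internal vertices, then leaves $c,d$ branching off at these
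vertices violate $ab|cd$. Removing a leaf does not change the splits of the
others, so the assertion follows by induction.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Apply Lemma~\ref{lem:conc} to all pairs, with $R=e^\Lambda$ and
$\delta=\frac{\omega}{3}e^{-2\Lambda}$. Since $\dist(a,b)\le2\Lambda$, we get
\begin{equation}\label{eq:relative}
1-\frac\omega3\le\corr(a,b)\,e^{\dist(a,b)}\le1+\frac\omega3
\qquad\text{for all }a\ne b,
\end{equation}
except with probability at most
\[
\frac{n^2}{2}\cdot1208\,\kappa e^{3\Lambda}\cdot9\omega^{-2}e^{4\Lambda}k^{-1/3}
\le6000\,\kappa\,n^2e^{7\Lambda}\omega^{-2}k^{-1/3}.
\]
Assume~\eqref{eq:relative}, and let $ab|cd$ be a true split. The path separating
the two pairs contains an edge, so
\[
\dist(a,c)+\dist(b,d)=\dist(a,d)+\dist(b,c)\ge\dist(a,b)+\dist(c,d)+2\omega.
\]
In step (2), the ratio of the correct product to either of the other two is
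therefore at least
\[
e^{2\omega}\Bigl(\frac{1-\omega/3}{1+\omega/3}\Bigr)^2
\ge\frac{e^{2\omega}}{(1+\omega)^2}>1,
\]
where we used $0<\omega\le1$. Hence all chosen splits are correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $k\to\infty$ in Theorem~\ref{thm:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Some leaf is within $\log_2n$ edges of the root. By ultrametricity, every leaf is
then at time at most $g\log_2n$ from the root. Thus $e^\Lambda\le n^A$ with
$A=(\bar\eta+\bar\lambda+\bar\mu)g/\ln2$. Also
$\omega\ge\omega_0:=\min\{1,\underline\eta f\}$. Since $n\ge2$,
Theorem~\ref{thm:bound} gives failure probability at most $n^{-\beta'}$ for
\[
\beta''=3\bigl(\beta'+2+7A+\log_2(6000\,\kappa\,\omega_0^{-2})\bigr).
\]

Under a molecular clock, attach an extra leaf $0$ to the root by an edge of
weight zero, and set $\corr(0,a)=1$ for all $a\in[n]$. Here $\dist(0,a)$ does not
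depend on $a$, and in a quartet containing $0$ each of the three products has
exactly one factor involving $0$. So the comparisons in step (2) are the same as
if we had used the exact values $e^{-\dist(0,a)}$. When~\eqref{eq:relative}
holds, the algorithm therefore returns the correct tree on $\{0\}\cup[n]$, and
this locates the root.
\end{proof}

\section{Extensions}\label{sec:ext}

\paragraph{Trees of large diameter.}
Daskalakis and Roch ask whether their result extends to trees with bounded
branch lengths but possibly linear diameter~\cite[Section~6]{DR13}. The obstacle
they identify is that the blocks of distant leaves need not correspond. Because
Lemma~\ref{lem:letters} holds for every indel history, the band estimator is
small for such leaves in any case. This gives a positive answer as long as the
sequences stay long.

\begin{theorem}[General trees]\label{thm:deep}
Fix $Q$ and the constants in~\eqref{eq:bounds}. For every $\beta'>0$ there are
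$\beta''>0$ and an algorithm, polynomial in the size of its input, that on every
phylogeny satisfying~\eqref{eq:bounds} fails with probability at most
\[
n^{-\beta'}+\prob\Bigl[\min_{v\in V}K_v<n^{\beta''}\Bigr].
\]
\end{theorem}

In place of steps (2) and (3), we use the following result of Daskalakis, Mossel
and Roch. It is \cite[Theorem~1]{DMR11} with $m=\Delta+\tau$ and
$M=2\Delta+6\tau$.

\begin{lemma}[Distorted metrics~\cite{DMR11}]\label{lem:dmr}
Let $\dist$ be the additive metric of an unrooted binary tree in which every edge
has weight greater than $4\tau>0$ and lies on a leaf-to-leaf path of weight less
than $\Delta$. A polynomial-time algorithm recovers the tree from $\tau$,
$\Delta$ and any symmetric $\edist$, with values in $(0,\infty]$, such that
$|\edist-\dist|<\tau$ for all pairs with $\min\{\dist,\edist\}<2\Delta+7\tau$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
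Each side of an edge contains a leaf within $\log_2n$ edges of it. So we may take
$\tau=\underline\eta f/5$ and $\Delta=O(\log n)$. Let $L=2\Delta+7\tau$ and
$\delta=e^{-L}(1-e^{-\tau})$, so that $1/\delta$ is polynomially bounded in $n$.
Put $\edist=-\ln\corr$, with $\edist=\infty$ when $\corr\le0$.

Suppose that $|\corr-e^{-\dist}|\le\delta$ for all pairs. If the larger of
$\corr$ and $e^{-\dist}$ exceeds $e^{-L}$, then the smaller exceeds $e^{-\tau}$
times the larger, so $|\edist-\dist|<\tau$. In particular $\edist>0$, and
Lemma~\ref{lem:dmr} applies.

It remains to bound, for each pair $a<b$, the probability that
$|\corr(a,b)-\rho q|>\delta$ while $K_u,K_a,K_b\ge n^{\beta''}$. If
$\rho\le\delta/2$, then $\rho q$ and $\expec[\corr(a,b)\mid\hist]$ both lie in
$[0,\delta/2]$. By Lemma~\ref{lem:letters} and Chebyshev's inequality, the
probability is at most $24\kappa\delta^{-2}n^{-\beta''/3}$.

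If $\rho>\delta/2$, then $\sum_{e\in\pth(a,b)}t_e\le\ln(2/\delta)/\underline\eta$.
Given $K_u$, the process below $u$ is an instance of Definition~\ref{def:model}
with root $u$ and root length $K_u$. Lemma~\ref{lem:conc} applies to it with
$R=(2/\delta)^{(\bar\lambda+\bar\mu)/\underline\eta}$, and bounds the probability
by $1208\,\kappa R^3\delta^{-2}n^{-\beta''/3}$. A union bound over pairs, with
$\beta''$ large enough, completes the proof.
\end{proof}

\begin{remark}
If $\lambda_e\ge\mu_e$ on every edge, a polynomial root length makes the second
term in Theorem~\ref{thm:deep} small. Indeed, $K_v$ then dominates the size of a
birth--death process started from $k$ individuals with both rates equal to
$\mu_e$. That size has mean $k$ and variance
$2k\sum_{e\in\pth(r,v)}\mu_et_e\le2k\bar\mu gn$, so
$\prob[\min_vK_v<k/2]\le16\bar\mu gn^2/k$. In contrast, for fixed rates
$\mu>\lambda$ and polynomial $k$, the expected length at linear depth is bounded.
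\end{remark}

\section{Concluding remarks}

Polynomial sample complexity in the presence of indels follows from two
second-moment estimates, one for the positions of the sites and one for their
letters. We have not tried to optimize the exponent $\beta''$. It would be
interesting to know whether bands can also replace blocks in the argument
of~\cite{GZ19}, where sequences of polylogarithmic length require much sharper
concentration.

\end{document}
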